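# The determinant of a deformed sphere, by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spreafico and Zerbini computed the spectrum and the zeta-regularized determinant of the Laplacian on the deformed spheres $S^d_k$. We give a short, self-contained proof for all $d\ge2$ and all $k>0$. The spectrum comes from a triangular matrix. The determinant comes from the identity $2XY=X^2+Y^2-(X-Y)^2$ and one Mellin transform. We then derive their four explicit formulas for $d=2,3$ and the first-order expansions at $k=1$, correcting three printed constants.

## 1. The result

Let $N\ge1$, $d=N+1$, $c=N/2$, $k>0$ and $a=1/k$. The deformed sphere $S^d_k$ carries the metric $g_d$ defined by
$$g_1=k^2d\phi^2,\qquad g_{j+1}=d\theta_j^2+\sin^2\theta_j\,g_j .$$
This metric is smooth on $M=(0,\pi)^N\times\mathbb R/2\pi\mathbb Z$. Let $\Delta\ge0$ be the Friedrichs extension of the Laplacian on $C_c^\infty(M)$. Put $\zeta(s)=\sum\lambda^{-s}$, summed over the nonzero eigenvalues, and $\det\Delta=e^{-\zeta'(0)}$.

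For a function $F(t)$ meromorphic at $0$, we write $F_j$ for the coefficient of $t^{-j}$ in its Laurent series. Set
$$T(t)=\frac{\coth(at/2)}{(2\sinh(t/2))^N},\qquad W(t)=2\cosh(ct)\,T(t),$$
$$A=2\sum_{1\le j\le d/2}\Big(1+\frac13+\dots+\frac1{2j-1}\Big)\frac{c^{2j}\,T_{2j}}{(2j)!}.\tag{1}$$

**Theorem.**

(a) *The operator $\Delta$ has an orthonormal basis of eigenfunctions. Its eigenvalues are $\nu(\nu+N)$, where $\nu=a|m|+n$, and each pair $(m,n)\in\mathbb Z\times\mathbb Z_{\ge0}$ is counted $\binom{n+N-1}{N-1}$ times.*

(b) *The function $\zeta$ continues meromorphically to $\mathbb C$ and is regular at $0$. Moreover $\zeta(0)=\frac12W_0-1$, and*
$$\zeta'(0)=\log N-A+\int_0^\infty\Big(W(t)-1-(W_0-1)e^{-t}-\sum_{j=1}^dW_jt^{-j}\Big)\frac{dt}t.\tag{2}$$

For odd $d$ the functions $T$ and $W$ are odd, so $A=0$ and $\zeta(0)=-1$. The two lowest dimensions give:

| $d$ | $W(t)$ | $A$ | $\zeta(0)$ |
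|---|---|---|---|
| $2$ | $\coth\frac{at}2\coth\frac t2=\frac4{at^2}+\frac{a^2+1}{3a}+O(t^2)$ | $\frac1{2a}$ | $\frac a6+\frac1{6a}-1$ |
| $3$ | $\coth\frac{at}2\,\frac{\cosh t}{\cosh t-1}=\frac4{at^3}+\frac{a^2+5}{3at}+O(t)$ | $0$ | $-1$ |

### Previous work

Spreafico and Zerbini [SZ] treat $0<k\le1$. They find the spectrum by solving a chain of hypergeometric equations; the case $d=2$ goes back to Gromes [G]. They give a procedure for computing $\zeta(0)$ and $\zeta'(0)$ in every dimension and carry it out for $d=2,3$. Their proof rests on the theory of sequences of spectral type [S], which uses heat expansions and the asymptotics of Weierstrass products.

The central difficulty is to pass from the quadratic eigenvalues $\nu(\nu+N)$ to their linear factors. The formula that does this (Proposition 2 below) is due to Dowker [D1] and to Quine and Choi [QC].

The most direct earlier route that I know is Dowker's. It was written for orbifolds, but applies to any angle [D2]. He expands $\zeta$ in an infinite series of Barnes zeta functions, differentiates, and resums the tail as an integral. He then regularizes that integral a second time, and finds that the finite parts at the poles cancel. He remarks that this cancellation "suggests that there is a more rapid route to this result".

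For $d=2$, Klevtsov [Kl] recorded a correction to [SZ, Theorem 4.16] and expressed the answer through the Barnes double zeta function. Kalvin [Ka] rederived it from a Polyakov formula for conical metrics.

### What is new

The main contribution is the proof, which is complete in Sections 2 and 3.

* Completing a square separates the two linear factors at once. The error term carries a factor $s^2$, so only its residue matters. The finite parts that cancel in [D1] never arise, and nothing has to be resummed. No heat expansion, infinite product or Barnes function is used.
* The same argument covers every dimension and every $k>0$, including the completeness of the eigenfunctions and their membership in the Friedrichs domain.

Sections 4 and 5 are not needed for the Theorem. They recover the statements of [SZ] in their original form. In doing so they correct Theorem 4.22 and the coefficient $Z_2$ of [SZ], and confirm the correction in [Kl].

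Several ingredients are borrowed. The triangularity argument is the classical one for orthogonal polynomials on a ball [DX]. Lemma 1 is Riemann's standard Mellin argument. Dowker uses the same generating function to obtain integrals like (2) for conformal coupling [D3]. The square is suggested by the squared logarithm in Wodzicki's formula for the multiplicative anomaly (see [EVZ]), although that formula is not used.

## 2. Proof of part (a)

Write points of the round sphere as $(x,re^{i\phi})\in\mathbb R^N\times\mathbb C$, where $r=\sqrt{1-|x|^2}=\prod_j\sin\theta_j$. Then $M=\{|x|<1\}\times\mathbb R/2\pi\mathbb Z$ and
$$g_d=|dx|^2+dr^2+k^2r^2d\phi^2 .$$
The $x$-block $\delta_{ij}+x_ix_j/r^2$ has determinant $r^{-2}$ and inverse $\delta_{ij}-x_ix_j$. Hence the volume element is $k\,dx\,d\phi$ and, with $E=x\cdot\nabla_x$,
$$\Delta=E(E+N)-\nabla_x^2-a^2r^{-2}\partial_\phi^2 .$$

Fix $m\in\mathbb Z$, and put $b=a|m|$ and $v=r^be^{im\phi}$. For a polynomial $p(x)$, direct differentiation gives $\Delta v=b(b+N)v$ and $\langle dv,dp\rangle=-bv\,Ep$. The product rule therefore yields
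$$\Delta(vp)=v\,\big[(E+b)(E+b+N)-\nabla_x^2\big]p.\tag{3}$$

We check that $u=vp$ lies in the Friedrichs domain. Near $r=0$ the volume element is $O(r\,dr)$. The function $u$ is bounded, and $|du|$ is $O(r^{b-1})$ if $m\ne0$ and $O(1)$ if $m=0$. So $u$ has finite energy.

Take a smooth function $\eta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\eta_\delta=\eta(\log r/\log\delta)\in C_c^\infty(M)$. Since $|dr|\le1$, we have $\int|d\eta_\delta|^2=O(1/|\log\delta|)$. Hence $\eta_\delta u\to u$ in $H^1$ as $\delta\to0$. Thus $u$ is in the form domain. Since (3) is square integrable, $u$ is in the domain of $\Delta$.

Let $U_{m,n}=\{vp:\deg p\le n\}$ and $U_{m,-1}=0$. By (3), $\Delta$ preserves these spaces and acts on $U_{m,n}/U_{m,n-1}$ as the scalar $(b+n)(b+n+N)$. Being symmetric, it acts as the same scalar on the orthogonal complement of $U_{m,n-1}$ in $U_{m,n}$. This complement has dimension $\binom{n+N-1}{N-1}$.

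These complements are mutually orthogonal. Suppose $f\in L^2$ is orthogonal to all of them. Then $r^b$ times the $m$-th Fourier coefficient of $f$ is orthogonal to every polynomial on the ball, so it vanishes. Hence $f=0$. ∎

## 3. Proof of part (b)

Call a sequence $(\mu)$ of positive numbers *regular* if its generating function $F(t)=\sum e^{-\mu t}$ converges for $t>0$, and $t^dF(t)$ extends holomorphically to $t=0$.

**Lemma 1.** *For a regular sequence, $L(z)=\sum\mu^{-z}$ converges for $\operatorname{Re}z>d$ and continues meromorphically to $\mathbb C$. Its only possible poles are simple ones at $j=1,\dots,d$, with residues $F_j/(j-1)!$. Moreover*
$$L(0)=F_0,\qquad L'(0)=\int_0^\infty\Big(F(t)-F_0e^{-t}-\sum_{j=1}^dF_jt^{-j}\Big)\frac{dt}t .$$

*Proof.* The function $F$ decays exponentially at infinity. For $\operatorname{Re}z>d$, termwise integration gives the convergence of $L$ and the identity $\Gamma(z)L(z)=\int_0^\infty t^{z-1}F(t)\,dt$. Hence
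$$\Gamma(z)\big(L(z)-F_0\big)=\sum_{j=1}^d\frac{F_j}{z-j}+\int_0^\infty t^{z-1}\Big(F(t)-F_0e^{-t}-\mathbf 1_{t<1}\sum_{j=1}^dF_jt^{-j}\Big)dt .$$
The integral is holomorphic for $\operatorname{Re}z>-1$. Subtracting further Taylor terms on $(0,1)$ continues it to $\mathbb C$, with simple poles at negative integers that are cancelled by $1/\Gamma$. The values at $0$ follow from $1/\Gamma(z)=z+O(z^2)$ and $1/j=\int_1^\infty t^{-j-1}dt$. ∎

**Proposition 2.** *Let $(\mu)$ be regular, with every $\mu>c$, and put*
$$Z(s)=\sum(\mu^2-c^2)^{-s},\qquad H(z)=\sum\big[(\mu-c)^{-z}+(\mu+c)^{-z}\big].$$
*Both functions continue meromorphically to $\mathbb C$, and*
$$Z(s)=\tfrac12H(2s)-A_F\,s+O(s^2)\qquad(s\to0),$$
*where $A_F$ is given by (1) with $F$ in place of $T$.*

*Proof.* The numbers $\mu\pm c$ have generating function $2\cosh(ct)F(t)$, so Lemma 1 applies to $H$. Now sum the identity
$$XY=\tfrac12(X^2+Y^2)-\tfrac12(X-Y)^2,\qquad X=(\mu-c)^{-s},\quad Y=(\mu+c)^{-s}.$$
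For $\operatorname{Re}s>d/2$ this gives
$$Z(s)=\tfrac12H(2s)-2s^2R(s),\qquad R(s)=\sum\mu^{-2s}f(s,c/\mu),\tag{4}$$
where
$$f(s,u)=\Big(\frac{(1-u)^{-s}-(1+u)^{-s}}{2s}\Big)^2=\sum_{j\ge2}\alpha_j(s)u^j .$$

The function $f$ is holomorphic for $s\in\mathbb C$ and $|u|<1$. So for any $J\ge d$, Taylor's formula gives
$$R(s)=\sum_{j=2}^J\alpha_j(s)c^jL(2s+j)+\sum_\mu O\big(\mu^{-2\operatorname{Re}s-J-1}\big),$$
locally uniformly in $s$. The last sum is holomorphic for $2\operatorname{Re}s>d-J-1$. By Lemma 1, $R$ is therefore meromorphic on $\mathbb C$ with at most a simple pole at $0$, and
$$2\operatorname*{Res}_{s=0}R=\sum_{j=2}^d\alpha_j(0)\frac{c^jF_j}{(j-1)!}.$$
This equals $A_F$, because
$$f(0,u)=\operatorname{artanh}^2u=\sum_{j\ge1}\Big(1+\frac13+\dots+\frac1{2j-1}\Big)\frac{u^{2j}}j,$$
as one checks by differentiating. Now (4) gives the claim. ∎

*Proof of (b).* By (a), the numbers $\mu=\nu+c$ have generating function
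$$e^{-ct}\sum_{m\in\mathbb Z}e^{-a|m|t}\,(1-e^{-t})^{-N}=T(t),$$
and the eigenvalues are $\mu^2-c^2$. Remove the zero mode $\mu=c$. Proposition 2 then applies with $F=T-e^{-ct}$, $Z=\zeta$ and $A_F=A$. It gives
$$\zeta(0)=\tfrac12H(0),\qquad \zeta'(0)=H'(0)-A.\tag{5}$$
The numbers $\mu\pm c$, together with one extra term $N$, have generating function
$$2\cosh(ct)F+e^{-Nt}=W-1 .$$
Their Dirichlet series is $H(z)+N^{-z}$. By Lemma 1, $H(0)+1=W_0-1$, and $H'(0)-\log N$ is the integral in (2). ∎

## 4. The four formulas of Spreafico and Zerbini

For $d=2,3$, [SZ] states $\zeta'(0)$ in terms of Abel–Plana integrals. We now derive those expressions, using the Abel–Plana formula as they do. Theorem numbers and printed constants refer to the arXiv version of [SZ].

Let $N\in\{1,2\}$ and $\epsilon=N-1$, so that the multiplicity in (a) is $1+\epsilon n$. Write $\zeta_R$ and $\zeta_H$ for the Riemann and Hurwitz zeta functions. Let $\psi=\Gamma'/\Gamma$, so that $\psi'=\zeta_H(2,\cdot)$. For real $x\ge0$ put
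$$I_x[g]=i\int_0^\infty\frac{(1+i\epsilon y)\,g\big(1+\frac{x+iy}a\big)-(1-i\epsilon y)\,g\big(1+\frac{x-iy}a\big)}{e^{2\pi y}-1}\,dy .$$
Finally, put
$$\ell(\mu)=\log\Big(1-\frac{c^2}{\mu^2}\Big)+\frac{c^2}{\mu^2},\qquad P=\sum_{m\ge1,\;n\ge0}(1+\epsilon n)\,\ell(am+n+c).$$
Thus $P$ is the logarithm of the double product in [SZ].

**Corollary 3.** *The value $\zeta'(0)$ is given by each of the following expressions.*

(i) [SZ, Theorem 4.15]. *For $d=2$, with $w=1+\frac1{2a}$:*
$$\begin{aligned}&1+\frac a3-2\log2\pi-\frac{a^2+1}{3a}\log a+2\log\Gamma(w)+\frac{\psi'(w)}{4a^2}-\frac{\psi(w)}{2a}\\&\quad-4a\zeta_H'(-1,w)+4I_{1/2}[\log\Gamma]+\frac{I_{1/2}[\psi']}{2a^2}-2P .\end{aligned}$$

(ii) [SZ, Theorem 4.16], corrected. *For $d=2$, with $w=1+\frac1a$:*
$$\begin{aligned}&1+\frac a3+\frac1{2a}-2\log2\pi-\frac{a^2+1}{3a}\log a+\log\Gamma(w)\\&\quad-2a\big(\zeta_R'(-1)+\zeta_H'(-1,w)\big)+2(I_0+I_1)[\log\Gamma].\end{aligned}$$

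(iii) [SZ, Theorem 4.21]. *For $d=3$, with $w=1+\frac1a$:*
$$\begin{aligned}&\gamma-1+2\zeta_H'(-1,2)-\sum_{n\ge2}n\,\ell(n)+\frac32-\frac a6+\frac1a+\frac56\log a-\frac{11}6\log2\pi\\&\quad+4\log\Gamma(w)+\frac{\psi'(w)}{a^2}-\frac{2\psi(w)}a-4a\zeta_H'(-1,w)+2a^2\zeta_H'(-2,w)\\&\quad+4I_1[\log\Gamma]+\frac{2I_1[\psi']}{a^2}-2P .\end{aligned}$$

(iv) [SZ, Theorem 4.22], corrected. *For $d=3$, with $w=1+\frac2a$:*
$$\begin{aligned}&\log2+2\zeta_R'(-1)-1-\frac a6+\frac56\log\frac a{2\pi}+\log\Gamma(w)-2a\big(\zeta_R'(-1)+\zeta_H'(-1,w)\big)\\&\quad+a^2\big(\zeta_R'(-2)+\zeta_H'(-2,w)\big)+2(I_0+I_2)[\log\Gamma].\end{aligned}$$

In (ii), [SZ] prints $\frac3{2a}$ instead of $\frac1{2a}$; this is the correction recorded in [Kl]. In (iv), the printed rational constants add up to $-3$ instead of $-1$. Both discrepancies amount to reversing the sign of $A_F$ for the modes with $m\ne0$. To match the integrals in (iv) with the printed ones, use $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$.

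*Proof.* **Step 1: reduction to linear sums.** Consider a sequence as in Proposition 2, with $d\le3$. The difference
$$(\mu^2-c^2)^{-s}-\mu^{-2s}-sc^2\mu^{-2s-2}$$
is $O(\mu^{-2\operatorname{Re}s-4})$, so its sum over $\mu$ is holomorphic near $s=0$. Its derivative at $s=0$ is $-\ell(\mu)$. Writing $\operatorname{FP}$ for the constant Laurent coefficient at $z=2$, we get
$$Z'(0)=2L'(0)+c^2\operatorname{FP}L-\sum\ell(\mu).\tag{6}$$

Put $\chi_x(z)=\sum_{m\ge1,\,n\ge0}(1+\epsilon n)(am+n+x)^{-z}$. The nonzero modes split into two regular sequences.

* The modes with $m\ne0$ have $L=2\chi_c$ and $H=2\chi_0+2\chi_N$.
* The modes with $m=0$ have $H=2\zeta_R(z)-1$ and $A_F=0$ if $N=1$. They have $H=2\zeta_R(z-1)-2^{-z}$ and $L=\zeta_H(z-1,2)$ if $N=2$.

For (i), apply Proposition 2 to the modes with $m=0$ and (6) to the others. For (iii), apply (6) to all modes. For (ii) and (iv), use (5). We obtain the following expressions for $\zeta'(0)$:
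$$\begin{aligned}
\text{(i)}\quad&-\log2\pi+4\chi_{1/2}'(0)+\tfrac12\operatorname{FP}\chi_{1/2}-2P,\\
\text{(ii)}\quad&-\log2\pi+2\chi_0'(0)+2\chi_1'(0)-\tfrac1{2a},\\
\text{(iii)}\quad&2\zeta_H'(-1,2)+\gamma-1-\textstyle\sum_{n\ge2}n\,\ell(n)+4\chi_1'(0)+2\operatorname{FP}\chi_1-2P,\\
\text{(iv)}\quad&2\zeta_R'(-1)+\log2+2\chi_0'(0)+2\chi_2'(0).
\end{aligned}\tag{7}$$

**Step 2: evaluation of $\chi_x$.** The Abel–Plana formula [DLMF, §2.10(i)] states that if $h$ is holomorphic on $\operatorname{Re}n\ge0$ and is $O(|n|^{-2})$ at infinity there, then
$$\sum_{n\ge0}h(n)=\frac{h(0)}2+\int_0^\infty h(n)\,dn+i\int_0^\infty\frac{h(iy)-h(-iy)}{e^{2\pi y}-1}dy .$$
Apply it to $h(n)=(1+\epsilon n)(am+n+x)^{-z}$ with $z>3$, and sum over $m$. With $w=1+x/a$, this gives
$$a^z\chi_x(z)=\frac{\zeta_H(z,w)}2+\frac{a\,\zeta_H(z-1,w)}{z-1}+\frac{\epsilon a^2\zeta_H(z-2,w)}{(z-1)(z-2)}+I_x[\zeta_H(z,\cdot)].\tag{8}$$
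The function $\zeta_H(z,v)$ grows at most polynomially on $\operatorname{Re}v\ge1$, locally uniformly in $z\ne1$. So (8) persists under analytic continuation.

We use $I_x[1]=-\epsilon/12$ and the classical values [DLMF, §25.11]
$$\zeta_H(1-j,v)=-\frac{B_j(v)}j,\qquad\zeta_H'(0,v)=\log\frac{\Gamma(v)}{\sqrt{2\pi}},\qquad\zeta_H(z,v)=\frac1{z-1}-\psi(v)+O(z-1),$$
where $B_j$ are the Bernoulli polynomials. Expanding (8) at $z=0$ and at $z=2$ gives
$$\begin{aligned}\chi_x'(0)={}&\beta(x)-\chi_x(0)\log a-\frac{6-\epsilon}{24}\log2\pi+\frac12\log\Gamma(w)\\&-a\zeta_H'(-1,w)+\frac{\epsilon a^2}2\zeta_H'(-2,w)+I_x[\log\Gamma],\\[4pt]
\operatorname{FP}\chi_x={}&\frac{\psi'(w)}{2a^2}+\frac{I_x[\psi']}{a^2}-\frac{\psi(w)+1+\log a}a+\epsilon\Big[\log\frac{\Gamma(w)}{\sqrt{2\pi}}+\big(w-\tfrac12\big)(1+\log a)\Big],\end{aligned}$$
where
$$\beta(x)=\frac a2B_2(w)-\frac{\epsilon a^2}4B_3(w)=\frac{x^2}{2a}+\frac x2+\frac a{12}-\epsilon\Big(\frac{x^3}{4a}+\frac{3x^2}8+\frac{ax}8\Big).$$

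By Lemma 1, $\chi_x(0)$ is the constant term of
$$\frac{e^{-xt}}{(1-e^{-t})^N(e^{at}-1)}=\frac{e^{(c-x)t}}{t^N}\Big(1-\frac{Nt^2}{24}+O(t^4)\Big)\Big(\frac1{at}-\frac12+\frac{at}{12}+O(t^3)\Big).$$
The values needed are:

| $N$ | $\chi_c(0)$ | $\chi_0(0)+\chi_N(0)$ | $\beta(c)$ | $\beta(0)+\beta(N)$ |
|---|---|---|---|---|
| $1$ | $\frac a{12}-\frac1{24a}$ | $\frac a6+\frac1{6a}$ | $\frac1{8a}+\frac14+\frac a{12}$ | $\frac1{2a}+\frac12+\frac a6$ |
| $2$ | $\frac1{24}$ | $-\frac5{12}$ | $\frac1{4a}+\frac18-\frac a{24}$ | $-\frac12-\frac a{12}$ |

Substituting into (7) gives (i)–(iv). ∎

## 5. Expansion at the round sphere

**Corollary 4.** *Let $k=1-\delta$. As $\delta\to0$,*
$$\zeta'(0)=4\zeta_R'(-1)-\tfrac12+\tfrac23\delta+O(\delta^2)\qquad(d=2),$$
$$\zeta'(0)=2\zeta_R'(-2)-\log\pi+\tfrac23\delta+O(\delta^2)\qquad(d=3).$$
*For every odd $d$, the coefficient of $\delta$ is $2/d$.*

*Proof.* At $a=1$, the function $W-1$ equals $\sum_{n\ge1}4ne^{-nt}$ for $d=2$, and $\sum_{n\ge1}(2n^2+2)e^{-nt}$ for $d=3$. By Lemma 1, the integral in (2) is then $4\zeta_R'(-1)$ and $2\zeta_R'(-2)-\log2\pi$ respectively. This gives the constant terms.

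The integrand in (2) is smooth for $a>0$ and $t\ge0$. It and its $a$-derivatives are $O(t^{-2})$ at infinity, locally uniformly in $a$. So we may differentiate under the integral sign. At $a=1$,
$$\frac{\partial_aW}t=-\frac{4\cosh(ct)}{(2\sinh(t/2))^{N+2}}=\frac2d\,V'(t),\qquad V(t)=\frac{2\cosh((N+1)t/2)}{(2\sinh(t/2))^{N+1}}.$$
A derivative has no $t^{-1}$ term, so $\partial_aW_0=0$ at $a=1$. Therefore, at $a=1$,
$$\partial_a\zeta'(0)=\frac2d\Big[V(t)-\sum_{j=1}^dV_jt^{-j}\Big]_{t=0}^{t=\infty}-\partial_aA=\frac2d(1-V_0)-\partial_aA .$$
For odd $d$ we have $V_0=0$ and $A\equiv0$, which gives $2/d$. For $d=2$ we have $V_0=\frac56$ and $A=\frac1{2a}$, which gives $\frac16+\frac12=\frac23$. Finally, $a=1+\delta+O(\delta^2)$. ∎

For $d=3$ this proves the value $Z_3=\frac23$, which [SZ] identifies from a numerical evaluation. For $d=2$ it replaces the printed value $Z_2=0.7116\ldots$ by $\frac23$.

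There is an independent check on the latter. Rescaling $S^2_k$ to area $4\pi$ replaces $\zeta'(0)$ by $\zeta'(0)+\zeta(0)\log a$. By [Ka], this quantity is stationary at $a=1$. Hence $Z_2=-\zeta(0)|_{a=1}=\frac23$.
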